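# Minimum spanning trees on high-dimensional networks to all orders in 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean energy of a minimum spanning tree (MST) is fixed, for every disorder distribution, by a single acceptance function $P(\epsilon)$. We determine this function to all orders in the inverse coordination number $1/\Omega$ on the hypercubic lattice, the hypercube and other product lattices. The error bounds are rigorous and hold for all $\epsilon$, including the percolation threshold. For uniform disorder the energy per site has a complete asymptotic expansion $\zeta(3)/\Omega+[2\zeta(3)-3\zeta(4)]/\Omega^2+\cdots$, whose coefficients are rational combinations of $1,\zeta(3),\zeta(4),\dots$. We compute the first four.

---

A universality theorem for a disordered system reduces many problems to one, but that one must still be solved. The MST, which describes ground states and optimal paths in strong disorder [1], is an example. Dobrin and Duxbury [2] observed that its geometry does not depend on the disorder distribution. They deduced that one function $P(\epsilon)$ per lattice gives its energy for all distributions, and they measured $P$ numerically on square and cubic lattices. Here we obtain $P$ *analytically, with an error smaller than any power of $1/d$*, where $d$ is the dimension.

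Our network is the Cartesian power $H^d$, where $H$ is either $\mathbb Z$ or a fixed finite connected vertex-transitive graph. If $H$ has degree $\Delta\ge1$, the coordination number is $\Omega=\Delta d$. The main examples are $\mathbb Z^d$ ($\Delta=2$) and the hypercube ($\Delta=1$). We fix a site $o$ with all coordinates equal.

Each bond has an independent uniform label $\epsilon\in[0,1]$ and energy $G^{-1}(\epsilon)$, where $G$ is the cumulative distribution of the disorder $F$. A bond with label $\epsilon$ is on the MST exactly when no path of smaller labels joins its ends. Let $P(\epsilon)$ be the probability of this, averaged over bonds. The mean energy per site is
$$E_F=\frac\Omega2\int_0^1G^{-1}(\epsilon)P(\epsilon)\,d\epsilon .\tag1$$
On $\mathbb Z^d$ these quantities are limits over growing boxes.

Frieze [3] proved that the total energy on the complete graph tends to $\zeta(3)$ for uniform disorder. The analogue $\Omega E\to\zeta(3)$ was proved for the hypercube by Penrose [4], and for large classes of regular graphs in [5,6]. Graphs of diverging girth [5] and the Bethe lattice [7] can be solved exactly. Two corrections to $\zeta(3)$ are known on the complete graph [8], but to our knowledge none has been established on $\mathbb Z^d$ or the hypercube.

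For percolation there are formal $1/d$ expansions of the threshold and the equation of state [9–11]. The lace expansion proves that $p_c$ has an expansion to all orders [12], but that argument is confined to $p\le p_c$. Eq. (1) needs control below, at and above $p_c$ at once.

We first state the results for the *acceptance function* and the *energy*. They involve polynomials defined by the classical star-graph construction (see [11]).

Let $B$ be a finite set of bonds. Open each $e\in B$ with probability $p_e$, give each site a fugacity $z_x$, and put $q_x=\mathbb E\prod_{y\in\mathcal C(x)}z_y$, where $\mathcal C(x)$ is the open cluster of $x$. The equations $q_x=s$, for all $x$, have a unique solution $z_x$ in formal power series in the $p_e$. The coefficients of $h_B=\ln(z_o/s)$ are rational polynomials in $s$ that vanish at $s=1$. Let $w_B(p,s)$ be the sum of those monomials of $h_B$ that contain every $p_e$, evaluated at $p_e=p$.

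A *block* is a single bond or a 2-connected subgraph. Define $\psi_k$ by the formal identity
$$\sum_{\text{blocks }B\ni o}w_B(\lambda/\Omega,s)=(1-s)\sum_{k\ge0}\psi_k(\lambda,s)\,\Omega^{-k}.\tag2$$
If a block uses $j$ coordinate directions, the number of its images under coordinate permutations is a polynomial of degree $j$ in $\Omega$. A 2-connected block uses each of its directions at least twice, and $w_B=O(p^{|B|})$. Hence only blocks with at most $\max(1,2k)$ bonds contribute to $\psi_k$, which is a rational polynomial. Also $\psi_0=\lambda$, and $\lambda^2$ divides every other $\psi_k$.

Fix $m\ge0$ and write
$$\psi=\sum_{k\le m}\psi_k\Omega^{-k},\qquad \ell(s)=\frac{-\ln s}{1-s}.$$
For $0\le\lambda\le\ln^2\Omega$ put
$$P_m(\lambda)=2\int_0^1(1-s)\,\partial_\lambda\psi(\lambda,s)\,\mathbf 1\{\psi(\lambda,s)<\ell(s)\}\,ds,\tag3$$
and put $P_m=0$ for larger $\lambda$. Then $P_0=1-\theta^2$ is the mean-field answer, with $\theta$ the largest root of $\theta=1-e^{-\lambda\theta}$. Throughout, $d$ is large.

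**(I)** *For all $m$ and $M$ there is a constant $C$ such that, for every $\epsilon\in[0,1]$,*
$$|P(\epsilon)-P_m(\Omega\epsilon)|\le C\left(\Omega^{-m-1}e^{-\Omega\epsilon/2}+\Omega^{-M}\right).\tag4$$
*In particular, replacing $P$ by $P_m$ in (1) gives $E_F$ to within $C\Omega^{-m}\int_0^1|G^{-1}|$, with $C$ independent of the disorder distribution.*

**(II)** *Suppose that $\int_0^1|G^{-1}|<\infty$, and that $G^{-1}$ has an asymptotic expansion $\epsilon^\alpha(g_0+g_1\epsilon+\cdots)$ at $0$, with $\alpha\ge0$. Then $\Omega^\alpha E_F$ has an asymptotic expansion to all orders in $1/\Omega$. It is obtained by expanding*
$$E_F\sim\int_0^1ds\,(1-s)\int_0^{\ell(s)}dy\;G^{-1}\!\big(\Lambda(y,s)/\Omega\big)\tag5$$
*term by term, where $\lambda=\Lambda(y,s)$ is the formal solution of $\sum_k\psi_k(\lambda,s)\Omega^{-k}=y$. If $\alpha$ is an integer and the $g_j$ are rational, every coefficient is a rational linear combination of $1,\zeta(3),\zeta(4),\dots$.*

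**(III)** *For uniform disorder on $\mathbb Z^d$ or the hypercube,*
$$\Omega E=\zeta(3)+\frac{\gamma_1}\Omega+\frac{\gamma_2}{\Omega^2}+\frac{\gamma_3}{\Omega^3}+O(\Omega^{-4}),\tag6$$
*where, with $Z_j=\sum_{n\ge1}(n-1)(n-2)\cdots(n-j)/n^{j+3}$,*
$$\begin{aligned}
\gamma_1&=2\zeta(3)-3\zeta(4),\\
\gamma_2&=3\zeta(3)-9\zeta(4)+7\zeta(5)+10Z_3,\\
\gamma_3&=4\zeta(3)-18\zeta(4)+28\zeta(5)-15\zeta(6)+\left(\tfrac{105}2-10\Delta\right)Z_3-\tfrac{45}2Z_4+84Z_5 .
\end{aligned}$$
Thus $\gamma_1\approx-0.843$ and $\gamma_2\approx1.226$. The two lattices first differ in $\gamma_3$, which is about $-0.475$ on $\mathbb Z^d$ and $-0.372$ on the hypercube.

To prove these statements we pass to bond percolation on $H^d$ at density $p=\lambda/\Omega$. Let $\kappa(p)=\mathbb E[1/|\mathcal C(o)|]$ be the number of clusters per site. On a finite graph, the number of MST bonds with label above $p$ is the number of clusters minus one. This gives the standard relation [13]
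$$\kappa(p)=\kappa(1)+\frac\Omega2\int_p^1P(\epsilon)\,d\epsilon,\tag7$$
which passes to $\mathbb Z^d$ by bounded convergence.

We also use a ghost field [14]: each site is independently green with probability $1-z$. The probability that $o$ is joined to no green site is $q=\mathbb E z^{|\mathcal C(o)|}$, so
$$\kappa=\int_0^1q\,\frac{dz}z .\tag8$$
The main task is to relate $z$ and $q$. Fix arbitrary positive integers $K$ and $L$, and restrict to
$$\lambda\le L\ln\Omega,\qquad 0<z\le z_0=1-\Omega^{-K}.\tag9$$
We write $\tilde O(\Omega^{-c})$ for a quantity bounded by $C(\ln\Omega)^C\Omega^{-c}$ uniformly in this range.

To describe correlations, introduce commuting symbols $S_x$ and $D_x$ with $S_x^2=S_x$ and $D_x^2=S_xD_x=D_x$. Let $\langle\prod_{x\in X}S_x\prod_{x\in A}D_x\rangle$ be the probability that, after the sites of $A$ are deleted, no site of $X\setminus A$ has a green site in its cluster. Extend $\langle\cdot\rangle$ linearly. The centred symbols $a_x=S_x-q$ and $b_x=D_x-1$ obey
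$$a_x^2=(1-2q)a_x+q(1-q),\qquad a_xb_x=(1-q)(1+b_x)-a_x,\qquad b_x^2=-b_x.\tag{10}$$

A *word* is a product $T=\prod_{x\in X}a_x\prod_{x\in A}b_x$ with $X$ and $A$ finite and disjoint. Words are held fixed as $d\to\infty$, so their sites differ from $o$ only in the first $d_0$ coordinates, for some fixed $d_0$. Put $|T|=|X|+|A|$. Let $\rho(T)$ be the maximum, over $x\in X$, of the distance from $x$ to the nearest other site of $T$. A nonempty word with $X=\emptyset$ or $|T|=1$ has $\langle T\rangle=0$, and we give it $\rho=0$.

The first step is to show that *long or widely separated words are small*:
$$\langle T\rangle=\tilde O\big(\Omega^{-\max(|T|/4,\ \rho(T)/2)}\big).\tag{11}$$
Start an independent branching random walk, called a family, from each $x\in X$. Each particle has a child at each neighbouring site independently with probability $p$, and is green with probability $1-z$. Each $x\in A$ counts as a family consisting of one childless root. Fix an order on all possible particles.

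For $J\subset X\cup A$, define *run $J$* as follows. First accept the roots in $J\cap X$. If the accepted particles of the current generation include a green one, or if there are none, stop. Otherwise expand them: examine their children in order, and accept a child unless its site is in $J\cap A$ or already holds an accepted particle.

This has the law of a breadth-first exploration of the clusters of $J\cap X$ with $J\cap A$ deleted. Let $\chi_J$ indicate that the run stops without finding green. Since the families are independent,
$$\langle T\rangle=\mathbb E\sum_J(-1)^{|T|-|J|}\,\chi_J\prod_{x\in X\setminus J}\chi_{\{x\}}.\tag{12}$$

Call a rejection caused by a different family a *collision* between the two families. Suppose that family $x$ takes part in no collision in any run. For $J\not\ni x$ we then have $\chi_{J\cup\{x\}}=\chi_J\chi_{\{x\}}$ if $x\in X$, and $\chi_{J\cup\{x\}}=\chi_J$ if $x\in A$. The terms of (12) therefore cancel in pairs. It remains to bound the probability that every family collides.

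Fix $R$, and call a collision *late* if the rejected child has generation $t>R$. A run expands more than $n=\Omega^{K+1}$ particles with probability at most $z^n\le e^{-\Omega}$. Condition on a run up to the moment when generation $t-R$ is about to be expanded, with at most $n$ particles accepted so far.

The rejected child descends in $R$ steps from one of the particles about to be expanded, say $v$. The site it hits is either one of at most $n+|T|$ known sites, or a site reached within the next $R$ generations by another family. These targets are conditionally independent of the descendants of $v$, and their mean number is $\tilde O(n)$.

There are $O(\Omega^{R/2})$ walks of $R$ steps between two given sites. Indeed, the sites differ in at most $R$ coordinates, and any other coordinate that is used must be used twice. So each $v$ contributes $\tilde O(np^R\Omega^{R/2})=\tilde O(n\Omega^{-R/2})$. Summed over $t$, there are at most $n$ such particles $v$. A late collision thus has probability $\tilde O(n^2\Omega^{-R/2})$, which is negligible in (11) for large $R$.

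If every family collides and no collision is late, choose one collision for each family. The ancestral lines of the chosen particles form a forest with $j\le2R|T|$ edges. Any coordinate beyond $d_0$ that occurs in this forest occurs on at least two edges. So there are $O(\Omega^{j/2})$ possible forests, and each is present with probability $p^j$.

Clearly $j\ge\rho(T)$. Also $j\ge|T|/2$: each site of $T$ is the root of a nontrivial line or the position of a non-root particle of the forest, and there are at most $j$ sites of each kind. This proves (11).

The second step is an exact recursion, of cavity type, for the words. Put
$$u=1-p(1-q),\qquad r=p/u,\qquad W_x=D_x\prod_{y\sim x}(1+ra_y).$$
Let $Y$ be a word, possibly empty, that does not contain $x$. Conditioning on the colour of $x$ and on the bonds at $x$ gives
$$\langle S_xY\rangle=z\Big\langle D_x\prod_{y\sim x}(1-p+pS_y)\,Y\Big\rangle=zu^\Omega\langle W_xY\rangle .$$
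The case $Y=1$ reads
$$q=zu^\Omega\langle W_x\rangle.\tag{13}$$
Eliminating $z$, we find
$$\langle a_xY\rangle=q\,\langle(W_x-1)Y\rangle-\langle W_x-1\rangle\big(\langle a_xY\rangle+q\langle Y\rangle\big).\tag{14}$$

The product in $W_x$ can be truncated. Write $a_U=\prod_{y\in U}a_y$. For every fixed $k$,
$$\langle(W_x-1)Y\rangle=\sum_{\beta,U}r^{|U|}\langle\beta\,a_UY\rangle+\tilde O(\Omega^{-k/4}).\tag{15}$$
Here $\beta\in\{1,b_x\}$, the set $U$ consists of at most $k$ neighbours of $x$, and the pair $(1,\emptyset)$ is excluded.

To prove (15), expand each $b$ in $Y$ as $D-1$. It then suffices to work with a fixed deleted set $A'\ni x$. Under this deletion the $a_y$ are ordinary random variables in $[-1,1]$.

Let $\sigma=r\sum_{y\sim x}a_y$ and expand $\mathbb E\sigma^{2n}$, for fixed $n$. There are $O(\Omega^{n+j/2})$ tuples in which exactly $j$ sites outside $A'$ occur just once. By (10) and (11), each has expectation $\tilde O(\Omega^{-j/4})$. This bound is uniform because only finitely many words arise, up to coordinate permutations. Since $j\le2n$, we get $\mathbb E\sigma^{2n}=\tilde O(\Omega^{-n/2})$. Hence $\eta=|\sigma|+r\sqrt\Omega$ satisfies $\mathbb E\eta^n=\tilde O(\Omega^{-n/4})$ for every fixed $n$.

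Now use $|1+w|\le\exp(\mathrm{Re}\,w+|w|^2/2)$ and Cauchy's estimate on the circle $|t|=1/\eta$. The coefficient of $t^j$ in $\prod_y(1+tra_y)$ is at most $e^{3/2}\eta^j$ in modulus. So the omitted terms sum to $O(\eta^{k+1})$ when $\eta\le1/2$. They never exceed $(1+r)^\Omega\le\Omega^{2L}$, and the probability that $\eta>1/2$ is smaller than any power of $1/\Omega$. This proves (15).

The third step closes the recursion. Call a quantity *resolved to order $c$* if it equals a fixed polynomial in $\lambda$, $q$ and $1/\Omega$, up to $\tilde O(\Omega^{-c})$. We claim that *every word is resolved to every order*. Using the exact $q$ as a variable is what avoids any singularity at $p_c$.

By (11), the claim holds for $c=1/4$. Assume it for $c$, put $c'=c+1/4$, and take $k\ge4c'$. Consider a word with $X\ne\emptyset$ and $|T|\ge2$. Write it as $T=a_xY$, where $x$ attains $\rho(T)$.

Group the sets $U$ in (15) into classes under permutations of the coordinates beyond $d_0$. There are finitely many classes, and the size of each is a polynomial in $\Omega$ of degree at most $|U|$. Its product with $r^{|U|}$ is resolved to every order. The right side of (14) now has three kinds of term.

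(a) In the last term of (14), both factors are $\tilde O(\Omega^{-1/4})$ and resolved to order $c$, by (11), (15) and the hypothesis. Their product is therefore resolved to order $c'$.

(b) Suppose $U$ contains a neighbour of $x$ in one of the first $d_0$ directions. Its class size then has degree at most $|U|-1$. After reduction by (10), its contribution is resolved to order $c+1$.

(c) For any other $U$, the product $T'=\beta a_UY$ is itself a word, and its triple $(|T|,|A|,\rho)$ is lexicographically larger than that of $T$. If $\beta=1$ and $|U|=1$, the site $x$ has moved one step further from every other site, so $\rho$ increases. If $\beta=b_x$ and $U=\emptyset$, then $|A|$ increases while $|T|$ is unchanged. In the remaining cases $|T|$ increases.

Words with $|T|\ge4c'$ or $\rho\ge2c'$ are resolved to order $c'$ by (11), and those with $X=\emptyset$ or $|T|\le1$ are trivial. Only finitely many triples remain. Downward induction on the triple resolves every word to order $c'$, which proves the claim.

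By (13), $\ln(z/q)=-\Omega\ln u-\ln\langle W_o\rangle$. Since $\langle W_o\rangle=1+\tilde O(\Omega^{-1/4})$, this too is resolved to every order. So for each $m$ there are polynomials $\varphi_k$ with
$$\ln(z/q)=\sum_{k\le m}\varphi_k(\lambda,q)\,\Omega^{-k}+\tilde O(\Omega^{-m-1}).\tag{16}$$

Because they are polynomials, the $\varphi_k$ can be identified at small $\lambda$. At most $(C\Omega)^n$ connected subgraphs with $n$ bonds contain $o$. The sum over finite clusters for $q/z$ therefore converges for complex $|z|\le1$ and $|\lambda|\le c_0$, with $c_0$ small, and equals $1+O(\lambda)$ uniformly in $d$.

By Rouché's theorem, for $0<s\le1/2$ the equation $q=s$ has a unique root with $|z|<3/4$. At this root $\ln(z/s)$ is analytic in $\lambda$ and bounded uniformly in $d$. In particular $(\lambda,q)$ can be held fixed anywhere in a rectangle as $d\to\infty$, so the $\varphi_k$ do not depend on $m$, $K$ or $L$. Also, the Taylor remainders in $\lambda$ are uniform in $d$.

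Give the bonds separate parameters $p_e$ and sort the monomials by the set of bonds they contain. This shows that the Taylor series of $\ln(z/s)$ is $\sum_Bw_B$, summed over all finite bond sets $B$ containing the site $o$.

Suppose that $B$ splits into nonempty parts $B_1,B_2$ that share at most one site $v$, with solutions $z^{(1)},z^{(2)}$. Keep these fugacities away from $v$, and set $z_v=z^{(1)}_vz^{(2)}_v/s$. This solves the equations for $B$, since part $i$ multiplies the fugacity of $v$ by an independent factor of mean $s/z_v^{(i)}$. Hence $h_B=h_{B_1}+h_{B_2}$ and $w_B=0$. Only blocks survive, as in (2).

Finally set $\lambda=t/\Omega$ with $t\in[0,1]$. Both (16) and the Taylor series become asymptotic series in $1/\Omega$ for the same function. The substitution sends $\lambda^j\Omega^{-k}$ to $t^j\Omega^{-j-k}$, so distinct monomials stay distinct. Hence $\varphi_k=(1-s)\psi_k$. We have proved the *equation of state*
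$$-\ln z=f(q)+\tilde O(\Omega^{-m-1}),\qquad f(s)=(1-s)\,[\ell(s)-\psi(\lambda,s)],\tag{17}$$
throughout the range (9).

We can now return to the MST. Two elementary bounds will be used:
$$-s\ell'(s)=\sum_{n\ge0}\frac{(1-s)^n}{(n+1)(n+2)}\ge\frac12,\qquad \ell(s)\le1-\ln s .$$
For $\lambda\le\ln^2\Omega$, the function $\psi-\lambda$ and its first two derivatives are $o(1)$. So $\ell-\psi$ has slope at most $-1/4$ as a function of $\ln s$. The set $\{\psi<\ell\}$ is therefore an interval $(0,s_m(\lambda))$, with $s_m\le e^{2-\lambda}$. Moreover $\ln s_m$ and $P_m$ are Lipschitz in this range of $\lambda$, uniformly in $d$.

Take $K=m+1$. As $z$ increases from $0$ to $z_0$, $q$ increases continuously from $0$ to some $q_0$. Integrating (8) by parts gives
$$\kappa=-\int_0^{q_0}\ln z\,dq+O(\Omega^{-m-1}).$$
Since $-\ln z\ge0$, Eq. (17) remains true with $f$ replaced by its positive part $f_+$. The function $f_+$ is nonincreasing, and $f_+(q_0)=\tilde O(\Omega^{-m-1})$ by (17). So the integral may be extended to $1$:
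$$\kappa(\lambda/\Omega)=\int_0^1f_+(s)\,ds+\tilde O(\Omega^{-m-1}).\tag{18}$$

The $\lambda$-derivative of the integral in (18) is $-P_m/2$. Compare (18) with (7) on intervals of length $\Omega^{-m/2}$ on either side of $\lambda$. Since $P$ is nonincreasing and $P_m$ is Lipschitz,
$$P(\lambda/\Omega)=P_m(\lambda)+O(\Omega^{-m/2}),\qquad \lambda\le(L-1)\ln\Omega .$$
When there is no room for the left interval, the upper bound follows from $P\le1=P_m(0)$.

Apply this with $L=M+1$ and with an order $n\ge\max(2M,m)$ in place of $m$. Then $P(\lambda/\Omega)=P_n(\lambda)+O(\Omega^{-M})$ for $\lambda\le M\ln\Omega$. The same holds for larger $\lambda$, because $P_n=O(e^{-\lambda})$ and $P$ is nonincreasing.

The truncations of $\psi$ at orders $n$ and $m$ differ by $O((1+\lambda)^C\Omega^{-m-1})$, as do their $\lambda$-derivatives. By the slope bound, so do $\ln s_n$ and $\ln s_m$. Hence $|P_n-P_m|\le C(1+\lambda)^Ce^{-\lambda}\Omega^{-m-1}$, and (I) is proved.

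The energy follows by integration. Under the hypotheses of (II), Eq. (4) with $M$ large allows $P$ to be replaced by $P_m$ in (1), with error $O(\Omega^{-\alpha-m-1})$. Insert (3) and substitute $y=\psi(\lambda,s)$ at fixed $s$. This produces the integral (5) with the exact inverse of $\psi$ in place of $\Lambda$. The cutoff $\lambda\le\ln^2\Omega$ affects only $s\le\exp(2-\ln^2\Omega)$.

Since $\lambda$ divides $\psi$ and $\partial_\lambda\psi=1+o(1)$, the inverse is
$$y\Big[1+\sum_{k=1}^m\Lambda_k(y,s)\Omega^{-k}+O\big((1+y)^C\Omega^{-m-1}\big)\Big],$$
with rational polynomials $\Lambda_k$. Insert this in the expansion of $G^{-1}$. All powers of $\ell$ are integrable, so the remainder can be integrated and the cutoff removed. This proves (5).

For integer $\alpha$ and rational $g_j$, each coefficient is a rational combination of integrals $\int_0^1(1-s)s^i\ell^j\,ds$ with $j\ge1$. These are rational for $j=1$. For $j\ge2$, expanding $(1-s)^{1-j}$ gives
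$$\int_0^1(1-s)s^i\ell^j\,ds=j!\sum_{n>i}\binom{n-i+j-3}{j-2}\frac1{n^{j+1}}.\tag{19}$$
The binomial coefficient is a polynomial of degree $j-2$ in $n$. So (19) is a rational combination of $1,\zeta(3),\dots,\zeta(j+1)$, which completes (II).

For (III) we need the blocks with at most six bonds. Both lattices are bipartite, and two sites have at most two common neighbours. The blocks through $o$ are therefore $\Omega$ bonds, $\Omega(\Omega-\Delta)/2$ squares and $2\Omega^3+O(\Omega^2)$ hexagons.

A bond has $w=\ln(z/s)$ with $z(1-p+pz)=s$. The weight of an $n$-cycle is the difference between the values of $\ln(z/s)$ on the cycle and on the infinite line. Summing over cluster sizes gives
$$q_{\rm line}=\frac{z(1-p)^2}{(1-pz)^2},$$
$$q_{\rm cycle}-q_{\rm line}=p^nz^n(1-z)\big[n+1-p\,(n-(n+2)z)\big]+O(p^{n+2}).$$
Inverting at fixed $q=s$, we obtain
$$w_{\rm cycle}=-p^ns^{n-1}(1-s)\big[n+1+(2n+1)(n-(n+2)s)\,p\big]+O(p^{n+2}).$$
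Eq. (2) then gives
$$\begin{aligned}
\psi_1&=\tfrac12\lambda^2(1-3s),\\
\psi_2&=\tfrac13\lambda^3(1-8s+10s^2)-\tfrac52\lambda^4s^3,\\
\psi_3&=\tfrac14\lambda^4(1-15s+45s^2-35s^3)+\tfrac52\Delta\lambda^4s^3-9\lambda^5s^3(2-3s)-14\lambda^6s^5 .
\end{aligned}\tag{20}$$
Together with (3), these give $P$ explicitly up to $O(\Omega^{-4})$.

Put $\delta=\psi-\lambda$. By Lagrange inversion, the formal expansion through third order is
$$\int_0^\ell\Lambda\,dy=\frac{\ell^2}2-\int_0^\ell\delta\,d\lambda+\frac{\delta(\ell)^2}2\,[1-\delta'(\ell)]+\cdots=\sum_kI_k\Omega^{-k},$$
where $I_0=\ell^2/2$ and
$$\begin{aligned}
I_1&=\tfrac16\ell^3(3s-1),\\
I_2&=\tfrac1{24}\ell^4(1-2s+7s^2)+\tfrac12\ell^5s^3,\\
I_3&=\tfrac1{120}\ell^5(15s^3+5s^2+5s-1)-\tfrac12\Delta\ell^5s^3+\tfrac14\ell^6s^3(7-3s)+2\ell^7s^5 .
\end{aligned}$$
Evaluating $\int_0^1(1-s)I_k\,ds$ by (19) yields (6), which proves (III).

Two earlier results provide checks on (20). On $\mathbb Z^d$, $s_m$ first drops below $1$ where $\psi(\lambda,1)=1$, that is at
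$$p=\Omega^{-1}+\Omega^{-2}+\tfrac72\Omega^{-3}+16\,\Omega^{-4}+\cdots.$$
This is the series of Gaunt and Ruskin for $p_c$ [9]. Also, dropping the $Z_j$ from (6) leaves the expansion of the large-girth energy [5],
$$\sum_{n\ge1}\frac{\Omega}{n\,[(\Omega-1)n+1]\,[(\Omega-1)n+2]}.$$
Loops therefore first affect the energy in $\gamma_2$, and raise it.

The complete graph on $N$ sites behaves differently. Its mean MST energy is $\zeta(3)+c_1/N+(c_2+o(1))N^{-4/3}$ [8], where the fractional power, predicted by Read [15], comes from the critical window. Statement (II) shows that on $H^d$ the transition produces no fractional power of $1/\Omega$ at any order.

To summarise, the universal acceptance function of the MST on $H^d$ is given by Eq. (3) to every order in $1/\Omega$, uniformly across the percolation transition. Each order requires only a finite sum over blocks. This determines the energy for every disorder distribution with a finite mean, and extends the $\zeta(3)$ law to a complete series of zeta values. The series is asymptotic, and we make no claim about its convergence at fixed $d$.

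---

[1] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **72**, 2286 (1994); M. Cieplak, A. Maritan and J. R. Banavar, *ibid.* **72**, 2320 (1994).

[2] R. Dobrin and P. M. Duxbury, Phys. Rev. Lett. **86**, 5076 (2001).

[3] A. M. Frieze, Discrete Appl. Math. **10**, 47 (1985).

[4] M. D. Penrose, Random Struct. Algorithms **12**, 63 (1998).

[5] A. Beveridge, A. Frieze and C. McDiarmid, Combinatorica **18**, 311 (1998).

[6] A. Frieze, M. Ruszinkó and L. Thoma, Electron. J. Combin. **7**, R41 (2000).

[7] T. S. Jackson and N. Read, Phys. Rev. E **81**, 021130 (2010).

[8] C. Cooper, A. Frieze, N. Ince, S. Janson and J. Spencer, Combin. Probab. Comput. **25**, 89 (2016).

[9] D. S. Gaunt and H. Ruskin, J. Phys. A **11**, 1369 (1978).

[10] A. B. Harris and J. M. Schwarz, Phys. Rev. E **72**, 046123 (2005).

[11] M. Hellmund and W. Janke, Phys. Rev. E **74**, 051113 (2006).

[12] R. van der Hofstad and G. Slade, Random Struct. Algorithms **27**, 331 (2005). The first three terms are proved in T. Hara and G. Slade, Combin. Probab. Comput. **4**, 197 (1995).

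[13] F. Avram and D. Bertsimas, Ann. Appl. Probab. **2**, 113 (1992).

[14] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[15] N. Read, Phys. Rev. E **72**, 036114 (2005).
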